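\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{CorA}[ThA]{Corollary}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded gaps and short geometric progressions]
{Sets of integers with bounded gaps and only short geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of positive integers with bounded gaps. Beiglb\"ock,
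Bergelson, Hindman and Strauss asked whether $A$ has to contain
arbitrarily long geometric progressions. A problem of Xiaoyu He asks, in
particular, how slowly the length of the longest geometric progression in
$A\cap[1,N]$ can grow, the trivial bound being of order $\log N$. We give
two constructions:

(i) a set with gaps at most $5$ in which every geometric progression below
$N$, with an arbitrary rational ratio, has $O\big((\log N)^{1/3}\big)$
terms;

(ii) a set with gaps at most $2$ in which every geometric progression with
integer ratio $r$ has at most $20\log\log r+O(1)$ terms, wherever it
starts.

We also prove that gaps of size $O(h)$ are compatible with the absence of
progressions of length $k$ as soon as $k$ is large and
$k^3\log h\gg\log N$. The question of Beiglb\"ock, Bergelson, Hindman and
Strauss itself is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

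A set $A\subset\N=\{1,2,\ldots\}$ is said to have \emph{gaps at most $g$}
if it meets every set of $g$ consecutive positive integers. It is
\emph{syndetic} if this holds for some $g$. By a \emph{geometric
progression of length $\ell$} we mean a sequence $g_0<\cdots<g_{\ell-1}$
of positive integers for which the \emph{ratio} $g_{t+1}/g_t$ does not
depend on $t$. The ratio is a rational number and need not be an integer.
In 2006, Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} raised
the following question:
\begin{quote}
Does every syndetic set contain arbitrarily long geometric progressions?
\end{quote}

Two-term progressions with integer ratio are always present, by a theorem
of Erd\H{o}s \cite{Er}. For two-term progressions with restricted ratio,
see \cite{Pa}. For a dynamical approach, which gives long progressions in
generic return time sets of minimal systems, see \cite{GKR}. The shifted
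primes have recently been shown to contain long geometric progressions
\cite{RT}. For syndetic sets, the question is open already for length
three.

In the opposite direction, one may look for sets without long geometric
progressions whose gaps are as small as possible. He \cite{He1} found a
set without progressions of length $6$ whose gaps near $n$ are
$\exp\big(O(\log n/\log\log n)\big)$. McNew \cite{Mc} lowered the length
to $3$ and the gaps to $\exp\big((\log n)^{1/2+o(1)}\big)$. In \cite{He2},
the forbidden length is allowed to grow as well. Given two functions
$h,k$ on $\N$, call the pair $(h,k)$ \emph{feasible} if there is an
infinite set $A\subset\N$ such that
\begin{itemize}
\item the distance from any $a\in A$ to the next element of $A$ is
$O(h(a))$;
\item for every $N$, the set $A\cap[1,N]$ contains no geometric
progression of length at least $k(N)$.
\end{itemize}
Problem~3 in \cite{He2} asks which pairs are feasible. A negative answer
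to the question above would mean that both $h$ and $k$ can be taken
constant.

The sufficient condition for feasibility obtained in \cite{He2} requires
$k\log h\,\log\log h$ to be at least a constant multiple of $\log n$. For
bounded gaps it therefore gives only lengths of order $\log n$, and this
is the order of the longest geometric progression in the whole interval
$[1,n]$. We know of no earlier construction with bounded gaps and
$k(n)=o(\log n)$. Our main result saves a power.

\begin{ThA}\label{ThA}
There exists a set $A\subset\N$ with gaps at most $5$ such that, for every
$N\geq1$, every geometric progression in $A\cap[1,N]$ has length at most
\[
800+81\,(\log_2N)^{1/3}.
\]
\end{ThA}

The same argument applies to growing gaps. It makes the dependence on $k$
in the sufficient condition cubic instead of linear.

\begin{ThA}\label{ThB}
Let $h,k\colon\N\to\N$ be non-decreasing functions with $h\geq3$,
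$k\geq850$ and
\[
k(n)^3\log h(n)\geq 2\cdot10^6\,\log n\quad\text{for all }n\in\N.
\]
Then the pair $(h,k)$ is feasible. The set $A$ can be chosen so that the
distance from each $a\in A$ to the next element of $A$ is smaller than
$2h(a)$.
\end{ThA}

Theorem~\ref{ThB} is intended for slowly growing $h$. For bounded $k$, the
results of \cite{He1} and \cite{Mc} are stronger.

In part of the literature, for instance in \cite{RT}, only integer ratios
are admitted. In that setting the lengths can be made much smaller, and
they can be bounded in terms of the ratio alone.

\begin{ThA}\label{ThC}
There exist a constant $C$ and a set $S\subset\N$ with gaps at most $2$
such that every geometric progression in $S$ with an integer ratio
$r\geq2$ has length at most
\[
20\log\log r+C.
\]
In particular, the progressions with integer ratio in $S\cap[1,N]$ have
length $O(\log\log N)$ as $N\to\infty$.
\end{ThA}

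The bound $2$ on the gaps is clearly optimal. The two constructions can
also be superposed.

\begin{CorA}\label{CorD}
There exists a set with gaps at most $10$ which satisfies the length
bounds of both Theorem~\ref{ThA} and Theorem~\ref{ThC}.
\end{CorA}

These results fall short of answering the question of \cite{BBHS}, and we
do not claim that the lengths obtained are the least possible. They do
show that an affirmative answer would come with large quantitative bounds.
For some $c>0$ and all large $k$, gaps at most $5$ do not force a
progression of length $k$ below $\exp(ck^3)$, and gaps at most $2$ do not
force one with an integer ratio below $\exp(\exp(ck))$.

Let us describe the proof of Theorem~\ref{ThA}. As in \cite{He1} and
\cite{Mc}, the set is chosen at random, and the starting point is that the
middle terms of a long progression are divisible by a high power of the
numerator and of the denominator of the ratio. We select one integer from
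each block of three and use the Lov\'asz local lemma \cite{EL}. The
obstacle is formed by the integers, called \emph{heavy} below, which are
divisible by a high power of a number of moderate size. Such an integer
may lie on too many progressions for the local lemma. Heavy integers
cannot simply be discarded, since by the Chinese remainder theorem they
can fill entire blocks.

We get around this by selecting a heavy integer only when its block
contains another heavy integer. The main observation
(Lemma~\ref{l:spacing}) is that this extra property is very unstable under
multiplication: among the numbers $na/b$ with $n$ fixed and $a,b$ not too
large, only a few have a heavy neighbour. Thus a heavy integer lies on few
progressions that could ever be selected.

The proof of Theorem~\ref{ThC} is independent. It adapts an argument of
Beck \cite{Be}, who used the local lemma to colour the integers with two
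colours so that monochromatic arithmetic progressions of difference $d$
have length $O(\log d)$. We apply this idea on the logarithmic scale, the
colour being the parity of the integers which are kept.

The local lemma, in the form in which it is needed, and an elementary
counting lemma are placed in an appendix.

\section{On transversals and geometric progressions}

\subsection{Middle terms. Admissible triples}

Let $g_0<\cdots<g_{\ell-1}$ be a geometric progression with ratio $a/b$,
where $a>b\geq1$ are coprime. Since $g_{\ell-1}=g_0(a/b)^{\ell-1}$ is an
integer, $b^{\ell-1}$ divides $g_0$. Hence there is $c\in\N$ with
\begin{equation}\label{eq:form}
g_t=c\,a^t\,b^{\ell-1-t},\qquad 0\leq t<\ell.
\end{equation}
For $\ell=4m$, the terms $g_t$ with $m\leq t<3m$ will be called the
\emph{middle terms}. By \eqref{eq:form}, if the progression lies in
$[1,N]$, then
\begin{equation}\label{eq:middle}
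a\leq N^{1/(4m-1)}\leq N^{1/(3m)}
\quad\text{and}\quad
(ab)^m\mid g_t\ \text{ for }m\leq t<3m.
\end{equation}
Note also that a progression of given length is determined by its ratio,
one of its terms, and the index of that term.

\begin{Def}\label{d:adm}
Let $w\geq2$ be an integer. A \emph{$w$-block} is a set of $2w-1$ positive
integers of diameter at most $4w$. A \emph{transversal} of a family of
pairwise disjoint sets is a subset of their union which has exactly one
element in each of them.

A triple $(w,m,N)$ of positive integers, with $w\geq2$, is
\emph{admissible} if every family of pairwise disjoint $w$-blocks
contained in $[1,N]$ has a transversal which contains no geometric
progression of length $4m$.
\end{Def}

\subsection{A criterion for feasibility}

A geometric progression spends at least half of its time above the square
root of its largest term. This allows us to work separately on the
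intervals
\[
I_j:=(N_{j-1},N_j]\cap\N\quad(j\geq1),
\qquad\text{where }N_j:=2^{2^j}\quad(j\geq0).
\]
Observe that $N_j=N_{j-1}^2$ and $\N=\{1,2\}\cup I_1\cup I_2\cup\cdots$.

\begin{Prop}\label{p:crit}
Let $S\subset\N$ have gaps at most $g$, where $g\in\{1,2\}$. Assume that
the triples $(w_j,m_j,N_j)$, $j\geq1$, are admissible and that the
sequence $(m_j)$ is non-decreasing. Then there is a set $A\subset S$,
containing $S\cap\{1,2\}$ and $\max(S\cap I_j)$ for every $j\geq1$, such
that:
\begin{itemize}
\item[(i)] if $a<a'$ are consecutive elements of $A$ and $a'\in I_j$, then
\[
a'-a\leq g\,(4w_j-3);
\]
\item[(ii)] every geometric progression in $A$ whose largest term belongs
to $I_j$ has length at most $16m_j$.
\end{itemize}
\end{Prop}

\begin{proof}
Fix $j\geq1$ and write $w=w_j$. Let $s_1<\cdots<s_p$ be the elements of
$S\cap I_j$ (this set is not empty), and let $s_0$ be the largest element
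of $S\cap[1,N_{j-1}]$. Starting from $s_1$, cut the list into groups of
$2w-1$ successive elements, leaving at most $2w-2$ elements at the end.
Each group has diameter at most $g(2w-2)\leq4w$, so it is a $w$-block. By
admissibility, the groups have a transversal $T_j$ without progressions of
length $4m_j$. Set
\[
A:=\big(S\cap\{1,2\}\big)\cup\bigcup_{j\geq1}
\big(T_j\cup\{\max(S\cap I_j)\}\big).
\]

Both $s_0$ and $s_p$ belong to $A$, and $A$ meets every group. Therefore
the indices of two consecutive elements of $A$ in the list
$s_0,\ldots,s_p$ differ by at most $4w-3$. As $s_{i+1}-s_i\leq g$, this
gives (i).

To prove (ii), notice first that a progression in $A$ has at most $4m_i$
terms in any $I_i$. Indeed, these terms are successive terms of the
progression, and all of them, except perhaps the last one, lie in $T_i$.
Let now $g_0<\cdots<g_{\ell-1}$ be a progression in $A$ with
$g_{\ell-1}\in I_j$. If $j=1$, then $\ell\leq4$. If $j\geq2$, then for
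$t\geq(\ell-1)/2$ we have
\[
g_t\geq\sqrt{g_0\,g_{\ell-1}}>\sqrt{N_{j-1}}=N_{j-2}.
\]
So at least $\ell/2$ terms lie in $I_{j-1}\cup I_j$, whence
$\ell/2\leq4m_{j-1}+4m_j\leq8m_j$.
\end{proof}

\section{Progressions with rational ratio}

In this section we prove the following result, from which
Theorems~\ref{ThA} and~\ref{ThB} will be obtained through
Proposition~\ref{p:crit}.

\begin{Th}\label{t:adm}
If $w\geq2$, $m\geq50$ and
\begin{equation}\label{eq:hyp}
m^3\log w\geq64\log N,
\end{equation}
then the triple $(w,m,N)$ is admissible.
\end{Th}

\subsection{Heavy and light integers}

We fix $w,m,N$ as in Theorem~\ref{t:adm} and put
\[
K:=w^{m/8},\qquad H:=N^{1/(3m)}.
\]
By \eqref{eq:hyp}, we have $H^2\leq w^{m^2/96}$. Since $4w\leq w^3$ and
$m\geq50$, it follows that
\begin{equation}\label{eq:KH}
4wH^2\leq w^{3+m^2/96}\leq w^{m^2/8}=K^m
\qquad\text{and}\qquad
4w\leq K^2.
\end{equation}

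\begin{Def}
A positive integer is \emph{heavy} if it is divisible by $\tau^m$ for some
integer $\tau$ with $K<\tau\leq K^2$. Otherwise it is \emph{light}. A
positive integer $x$ \emph{has a heavy neighbour} if $x+d$ is a heavy
integer for some $d$ with $0<|d|\leq4w$.
\end{Def}

The first lemma says that a light integer can be a middle term for few
ratios.

\begin{Lemma}\label{l:light}
If $n\leq N$ is light, then there are at most $K^4$ pairs $(a,b)\in\N^2$
with $(ab)^m\mid n$.
\end{Lemma}

\begin{proof}
Let $s$ be the largest integer with $s^m\mid n$. Then $(ab)^m\mid n$ if
and only if $ab\mid s$. Write $s=s_1s_2$, where all prime factors of $s_1$
are at most $K$ and all prime factors of $s_2$ exceed $K$.

We claim that $s_1\leq K$. Otherwise, multiply the prime factors of $s_1$
one at a time, and let $\tau$ be the first partial product which exceeds
$K$. Then $\tau\leq K^2$ and $\tau^m\mid n$, so $n$ is heavy, a
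contradiction. Hence there are at most $K^2$ pairs $(a_1,b_1)$ with
$a_1b_1\mid s_1$.

Let $\Omega$ be the number of prime factors of $s_2$, counted with
multiplicity. We have $K^{m\Omega}\leq s_2^m\leq N$, so \eqref{eq:hyp}
gives
\[
\Omega\leq\frac{\log N}{m\log K}=\frac{8\log N}{m^2\log w}\leq\frac m8.
\]
A pair $(a_2,b_2)$ with $a_2b_2\mid s_2$ is obtained by assigning each of
these prime factors to $a_2$, to $b_2$, or to neither. The number of such
pairs is therefore at most
\[
3^{\Omega}\leq4^{m/8}\leq w^{m/4}=K^2.
\]
Every pair with $ab\mid s$ has the form $(a_1a_2,b_1b_2)$, and the result
follows.
\end{proof}

No such bound is available for heavy integers. The next lemma replaces it.

\begin{Lemma}\label{l:spacing}
Let $n\in\N$. There are at most $8wK^2$ fractions $a/b$, with
$1\leq a,b\leq H$, such that $na/b$ is an integer which has a heavy
neighbour.
\end{Lemma}

\begin{proof}
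To each such fraction attach a pair of integers $(d,\tau)$ satisfying
\[
0<|d|\leq4w,\qquad K<\tau\leq K^2,\qquad \tau^m\ \Big|\ \frac{na}b+d.
\]
There are at most $8wK^2$ possible pairs, so it is enough to show that the
pair determines the fraction.

Suppose that $a/b$ and $a'/b'$ receive the same pair $(d,\tau)$. The
integers $x:=na/b$ and $x':=na'/b'$ satisfy
\[
x\,ba'=naa'=x'\,b'a
\qquad\text{and}\qquad
x\equiv x'\equiv-d\pmod{\tau^m}.
\]
Therefore $\tau^m$ divides $d(ba'-b'a)$. On the other hand, by
\eqref{eq:KH},
\[
|d(ba'-b'a)|<4wH^2\leq K^m<\tau^m.
\]As $d\neq0$, we conclude that $ba'=b'a$.
\end{proof}

\subsection{The random transversal}

\begin{proof}[Proof of Theorem~\ref{t:adm}]
Let $\cb$ be a family of pairwise disjoint $w$-blocks in $[1,N]$. Each
block has $2w-1$ elements, so it contains $w$ light integers or $w$ heavy
integers. In every block fix $w$ elements of the same kind, and call them
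\emph{candidates}. Since $w\geq2$ and blocks have diameter at most $4w$,
\begin{equation}\label{eq:partner}
\text{every heavy candidate has a heavy neighbour.}
\end{equation}
Choose one candidate in each block, uniformly at random and independently
for different blocks. This gives a random transversal $T$ of $\cb$.

Call a geometric progression $G=(g_0,\ldots,g_{4m-1})$ \emph{relevant} if
all its terms are candidates. Only relevant progressions can be contained
in $T$. Split the middle terms of a relevant progression $G$ into the $m$
pairs
\[
(g_t,g_{t+1}),\qquad t=m,m+2,\ldots,3m-2,
\]
and \emph{mark} one term in each pair. If the pair contains a light term,
we mark a light term. If both terms are heavy, we mark $g_t$. Let $E_G$ be
the event that all $m$ marked terms of $G$ belong to $T$. It suffices to
prove that, with positive probability, none of the events $E_G$ occurs.

If two marked terms lie in one block, then $E_G$ is empty. Otherwise
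$\Prob(E_G)=w^{-m}$. In both cases $E_G$ is determined by the choices made
in at most $m$ blocks, namely those containing the marked terms.

We claim that every candidate $n$ is a marked term of at most
\[
D:=2mK^4=2m\,w^{m/2}
\]
relevant progressions. Let $G$ be such a progression, and let $a/b$ be its
ratio in lowest terms. By \eqref{eq:middle}, we have $b<a\leq H$ and
$(ab)^m\mid n$.
\begin{itemize}
\item Suppose that $n$ is light. By Lemma~\ref{l:light}, there are at most
$K^4$ possibilities for the ratio, and there are $2m$ possibilities for
the index of $n$ in $G$.
\item Suppose that $n$ is heavy. By the marking rule, the next term $na/b$
is a heavy candidate, so it has a heavy neighbour by \eqref{eq:partner}.
By Lemma~\ref{l:spacing}, there are at most $8wK^2$ possibilities for the
ratio, and there are $m$ possibilities for the index of $n$. By
\eqref{eq:KH}, $8mwK^2\leq D$.
\end{itemize}
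This proves the claim.

Each block contains $w$ candidates. Consequently, for a given $G$, there
are at most $mwD$ relevant progressions $G'$, including $G$ itself, having
a marked term in the same block as some marked term of $G$. Since
$w\geq2$ and $m\geq50$,
\[
e\cdot w^{-m}\cdot mwD=2e\,m^2\,w^{1-m/2}\leq2e\,m^2\,2^{1-m/2}<1.
\]
The conclusion follows from Lemma~\ref{l:lll}(ii).
\end{proof}

\subsection{Proofs of Theorems~\ref{ThA} and~\ref{ThB}}

We first record what Theorem~\ref{t:adm} gives for blocks of three
elements.

\begin{Prop}\label{p:sub}
Let $S\subset\N$ have gaps at most $g$, where $g\in\{1,2\}$. Then $S$ has
a subset $A$ with gaps at most $5g$ such that, for every $N\geq1$, every
geometric progression in $A\cap[1,N]$ has length at most
$800+81(\log_2N)^{1/3}$.
\end{Prop}

\begin{proof}
Put $w_j:=2$ and $m_j:=\max\big(50,\lceil4\cdot2^{j/3}\rceil\big)$. Then
\[
m_j^3\log2\geq64\cdot2^j\log2=64\log N_j,
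\]
so the triples $(w_j,m_j,N_j)$ are admissible by Theorem~\ref{t:adm}. Let
$A$ be given by Proposition~\ref{p:crit}. By part~(i), it has gaps at most
$5g$.

Consider a progression in $A\cap[1,N]$. We may assume that its largest
term exceeds $2$, so that it belongs to some $I_j$. Then
$2^j=2\log_2N_{j-1}<2\log_2N$. By part~(ii), the length is at most
\[
16m_j\leq\max\big(800,\ 64\,(2\log_2N)^{1/3}+16\big)
\leq800+81\,(\log_2N)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Apply Proposition~\ref{p:sub} with $S=\N$ and $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
For $j\geq1$, set
\[
w_j:=\big\lceil h(N_{j-1})/2\big\rceil,\qquad
m_j:=\big\lfloor k(N_{j-1})/17\big\rfloor.
\]
From $h\geq3$ we get $w_j\geq2$ and
$\log w_j\geq\frac12\log h(N_{j-1})$. From $k\geq850$ we get $m_j\geq50$
and $m_j\geq k(N_{j-1})/18$. Hence
\[
m_j^3\log w_j\geq\frac{2\cdot10^6}{2\cdot18^3}\,\log N_{j-1}
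\geq128\log N_{j-1}=64\log N_j.
\]
By Theorem~\ref{t:adm}, we can apply Proposition~\ref{p:crit} with $S=\N$
and $g=1$. The resulting set $A$ contains $1$ and all the numbers $N_j$.

Let $a<a'$ be consecutive elements of $A$ with $a'\in I_j$. Then
$a\geq N_{j-1}$, so
\[
a'-a\leq4w_j-3\leq2h(N_{j-1})-1<2h(a).
\]
A progression in $A\cap[1,N]$ with largest term in $I_j$ has length at
most $16m_j<k(N_{j-1})\leq k(N)$. A progression with largest term at most
$2$ has length at most $2<k(N)$.
\end{proof}

\section{Progressions with integer ratio}

\subsection{Sets defined by a sequence of parities}

For $n\in\N$, write $j(n):=\lfloor\log_2n\rfloor$. With a sequence
$\eps=(\eps_j)_{j\geq-1}$ of zeros and ones we associate the set
\[
S_\eps:=\big\{n\in\N:\ n\equiv\eps_{j(n)}\ (\mathrm{mod}\ 2)\big\}
\cup\big\{2^j:\ j\geq1,\ \eps_{j-1}=0\big\}.
\]

\begin{Lemma}\label{l:parity}
The set $S_\eps$ has gaps at most $2$. Every $n\in S_\eps$ is congruent
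modulo $2$ to $\eps_{j(n)}$ or to $\eps_{j(n)-1}$.
\end{Lemma}

\begin{proof}
The second statement is immediate from the definition. For the first one,
let $n\in\N$. If $j(n)=j(n+1)$, then one of $n$, $n+1$ is congruent to
$\eps_{j(n)}$. Otherwise $n=2^j-1$ for some $j\geq1$. In that case
$n\in S_\eps$ if $\eps_{j-1}=1$, and $n+1\in S_\eps$ if $\eps_{j-1}=0$.
\end{proof}

\subsection{The choice of the parities}

For an integer $s\geq7$, an \emph{$s$-pattern} is a sequence of the form
\[
J=\big(\lfloor u+tv\rfloor\big)_{0\leq t<s},
\qquad\text{with real numbers }u\geq0,\quad 2\leq v\leq e^{s/10}.
\]
Given $\delta\in\{0,1\}$ and an $s$-pattern $J$, let $E(\delta,J)$ be the
set of sequences $\eps$ such that
\[
\delta\in\{\eps_{j-1},\eps_j\}\quad\text{for every entry $j$ of }J.
\]

\begin{Prop}\label{p:eps}
There exist $s_0\geq7$ and a sequence $\eps$ which does not belong to
$E(\delta,J)$ for any $\delta\in\{0,1\}$, any $s\geq s_0$ and any
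$s$-pattern $J$.
\end{Prop}

\begin{proof}
Let the $\eps_j$ be independent and uniformly distributed on $\{0,1\}$.
Since $v\geq2$, successive entries of a pattern differ by at least $2$, so
the pairs $\{j-1,j\}$, $j\in J$, are disjoint. Thus, for an $s$-pattern
$J$, the event $E(\delta,J)$ is determined by $2s$ variables, and
\[
\Prob\big(E(\delta,J)\big)=(3/4)^s\leq e^{-s/4}\,e^{-s/30}.
\]
We give this event the weight $x_{E(\delta,J)}:=e^{-s/4}$, which is less
than $1/2$.

The variable $\eps_i$ is involved in $E(\delta,J)$ only if $i$ or $i+1$ is
an entry of $J$. By Lemma~\ref{l:count} with $V=e^{s/10}$, for each $s$
there are at most $76s^5e^{s/5}$ such events. Choose $s_0\geq7$ so large
that
\[
\sum_{s\geq s_0}76\,s^5e^{s/5}e^{-s/4}\leq\frac1{120},
\]
and consider only the events with $s\geq s_0$. The total weight of the
events involving any one variable is then at most $1/120$.

Let $E$ be an event given by an $s$-pattern. The events $F$ which share a
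variable with $E$ have total weight at most $2s/120$. Using
$1-x\geq e^{-2x}$ for $0\leq x\leq1/2$, we obtain
\[
x_E\prod_F(1-x_F)\geq e^{-s/4}\,e^{-s/30}\geq\Prob(E).
\]
It remains to apply Lemma~\ref{l:lll}(i).
\end{proof}

\subsection{Proofs of Theorem~\ref{ThC} and Corollary~\ref{CorD}}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Let $s_0$ and $\eps$ be given by Proposition~\ref{p:eps}, and put
$S:=S_\eps$. By Lemma~\ref{l:parity}, $S$ has gaps at most $2$.

Let $g_0<\cdots<g_{\ell-1}$ be a progression in $S$ with an integer ratio
$r\geq2$. The terms $g_1,g_2,\ldots$ all have the same parity $\delta$:
they are even if $r$ is even, and they have the parity of $g_0$ if $r$ is
odd. Set
\[
v:=2\log_2r\geq2,\qquad s:=\max\big(s_0,\lceil10\log v\rceil\big),
\]
so that $v\leq e^{s/10}$. Suppose that $\ell\geq2s$. With $u:=\log_2g_1$,
we have
\[
j(g_{2t+1})=\lfloor u+tv\rfloor,\qquad0\leq t<s.
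\]
These numbers form an $s$-pattern $J$, and Lemma~\ref{l:parity} shows that
$\eps\in E(\delta,J)$. This contradicts the choice of $\eps$. Hence
\[
\ell<2s\leq2s_0+2+20\log\Big(\frac{2\log r}{\log2}\Big)=20\log\log r+C,
\]
where $C:=2s_0+2+20\log(2/\log2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorD}]
Apply Proposition~\ref{p:sub}, with $g=2$, to the set $S$ of
Theorem~\ref{ThC}. The bound of Theorem~\ref{ThC} is inherited by every
subset of $S$.
\end{proof}

\section*{Appendix}
\appendix

\section{The local lemma}

Consider an at most countable family of independent random variables, each
taking finitely many values. Let $\ce$ be an at most countable family of
events, each of which is determined by a prescribed finite set of these
variables. For distinct members $E,F$ of $\ce$, write $E\sim F$ if the two
sets of variables intersect.

\begin{Lemma}[\cite{EL}, see Chapter~5 of \cite{AS}]\label{l:lll}
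Under either of the following assumptions, there is an assignment of
values to the variables for which no event of $\ce$ occurs.
\begin{itemize}
\item[(i)] There are numbers $x_E\in[0,1)$ such that
\[
\Prob(E)\leq x_E\prod_{F\sim E}(1-x_F)\quad\text{for all }E\in\ce.
\]
\item[(ii)] There are $p$ and $d$ with $e\,p\,(d+1)\leq1$ such that every
$E\in\ce$ has probability at most $p$ and satisfies $E\sim F$ for at most
$d$ members $F$ of $\ce$.
\end{itemize}
\end{Lemma}

The cited sources treat finite families $\ce$. The countable case follows
by compactness: both assumptions pass to finite subfamilies, and the
events are open and closed subsets of a product of finite sets.

\section{A lemma on integer parts}

\begin{Lemma}\label{l:count}
Let $s\in\N$, $V\geq1$ and $j\in\Z$. Among the sequences
$(\lfloor u+tv\rfloor)_{0\leq t<s}$, with $u$ real and $0\leq v\leq V$, at
most $19s^5V^2$ have $j$ as an entry.
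\end{Lemma}

\begin{proof}
Fix the position $t_0$ at which $j$ occurs, in one of $s$ ways, and put
$u':=u+t_0v$. The point $(u',v)$ lies in the rectangle
$R:=[j,j+1)\times[0,V]$, and the entries of the sequence are the integer
parts of the affine functions
\[
\varphi_t(u',v):=u'+(t-t_0)v,\qquad0\leq t<s.
\]
The set $\varphi_t(R)$ is an interval of length at most $sV+1$, so it
contains at most $sV+2$ integers. Consider the lines $\varphi_t=i$, where
$0\leq t<s$ and $i\in\varphi_t(R)\cap\Z$. Their number $M$ is at most
$s(sV+2)\leq3s^2V$.

These lines divide the plane into at most $M(M-1)/2$ vertices, $M^2$ open
edges and $M(M+1)/2+1$ open regions, hence into at most
$2M^2+1\leq19s^4V^2$ pieces. On the intersection of any piece with $R$,
all the functions $\lfloor\varphi_t\rfloor$ are constant. Summing over
$t_0$ completes the proof.
\end{proof}

\end{document}
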